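\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Ag}{\mathcal A_g}
\newcommand{\Kg}{\mathcal K_g}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tp}{^{\mathsf t}}

\title{Class fields generated by a single value\\ of a modular function}
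\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in every dimension~$g$ there is one modular function, defined over~$\Q$, whose value at any torsion point of any principally polarized CM abelian variety generates the field of moduli of that point. This solves the analogue in dimension~$g$ of Hasse's problem on the Weber function. For $g=2$ we show that each of the usual absolute Igusa invariants generates the field of moduli of all but finitely many simple CM Jacobians. In particular, Igusa class polynomials have simple roots for all but finitely many primitive quartic CM fields.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

A \textsl{CM point} of the moduli space~$\Ag$ is a principally polarized abelian variety $(A,\lambda)$ of dimension~$g$ with complex multiplication. We denote by~$\Kg$ the \textsl{universal Kummer variety}, the coarse moduli space of triples $(A,\lambda,P)$ with $P\in A$. A point of~$\Kg$ is \textsl{special} if~$A$ has complex multiplication and~$P$ is a torsion point; the special points of~$\Ag$ are the CM points. Both spaces are quasi-projective over~$\Q$. The residue field $\Q(y)$ of a special point~$y$ is its field of moduli. By the theory of Shimura and Taniyama, these fields give class fields of CM fields; see \cite[\S\S15--16]{Sh98}.

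For $g=1$ the classical generators of a ray class field are two numbers, a singular modulus and a division value of the Weber function. Hasse asked Hecke whether the second number alone is enough. Ramachandra~\cite{Ra64} constructed a primitive generator of another kind. Hasse's question was studied by Sugawara and by Koo, Shin and Yoon~\cite{KSY16}, and was answered in full by Morton; see~\cite{JKS26} for another proof.

\begin{theorem}[\cite{Mo24}]
\label{thmorton}
The ray class field of conductor $\mathfrak m\ne(1)$ of an imaginary quadratic field~$K$ is generated over~$K$ by a single primitive $\mathfrak m$-division value of Weber's $\tau$-function.
\end{theorem}

In higher dimension much less is known. For pairs of singular moduli, Faye and Riffaut~\cite{FR18} proved that $x+y$ generates $\Q(x,y)$ when the discriminants differ, and Bilu, Faye and Zhu~\cite{BFZ20} treated $x+\alpha y$ with $\alpha\in\Q$. For CM fields of degree $2g\ge4$, Koo, Robert, Shin and Yoon~\cite{KRSY} proposed generators built from theta constants and tested them numerically. Even for $g=2$ the question is open, although it matters in practice. The standard way of recording CM curves of genus two, introduced in~\cite{GHKRW}, assumes that one Igusa invariant separates the curves with CM by a given field. Streng \cite[Section~2.4]{St14} reports that this never fails in computations, but has to allow for failure in his proofs; see also \cite[Section~2.2]{BS15}.

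So we ask: can one function, chosen once for each~$g$, generate the fields of moduli of all special points? Our first theorem says that it can, with no exceptional point.

\begin{theorem}
\label{thone}
Let~$Y$ be~$\Ag$ or~$\Kg$, with $k=\Q$, or a Shimura variety of abelian type, with~$k$ its reflex field. Let $(\varphi_0:\dots:\varphi_m)\colon Y\to\PP^m$ be a morphism over~$k$ which is injective on $Y(\Qb)$. Then for all but finitely many $t\in\Z$ the function
$$
f_t=\frac{\sum_{i=0}^m t^{i}\varphi_i}{\sum_{i=0}^m t^{(m+1)i}\varphi_i}
$$
is defined at every special point of~$Y$ and takes distinct values at distinct special points. In particular, $k(f_t(y))=k(y)$ for every special point~$y$.
\end{theorem}

For~$\Ag$ one may take for the~$\varphi_i$ Siegel modular forms of a suitable large weight with rational Fourier coefficients. For~$\Kg$, Theorem~\ref{thone} and the second main theorem of complex multiplication \cite[\S16]{Sh98} give the following analogue of Theorem~\ref{thmorton}.

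\begin{corollary}
\label{chasse}
For every~$g$ there is a function $f\in\Q(\Kg)$ with the following property. Let $(A,\lambda)$ be a simple principally polarized abelian variety of dimension~$g$ with CM by~$\OO_K$, let $(K^*,\Phi^*)$ be the reflex type, and let $P\in A$ be a torsion point with annihilator $\mathfrak b\subset\OO_K$. Then $K^*\bigl(f(A,\lambda,P)\bigr)$ is the class field of~$K^*$ attached to the group of ideals~$\mathfrak a$, prime to $N\mathfrak b$, such that
$$
N_{\Phi^*}(\mathfrak a)=\mu\OO_K,\qquad \mu\bar\mu=N\mathfrak a,\qquad \mu\equiv1\bmod^{\times}\mathfrak b
$$
for some $\mu\in K^\times$.
\end{corollary}

If the function is prescribed in advance there may be exceptions, but they are not Zariski dense.

\begin{theorem}
\label{thany}
Let $f\in\Q(\Ag)$ be non-constant, and let~$U$ be the open set where it is regular. There is a finite union~$E$ of proper special subvarieties of~$\Ag$ such that $f(x)\ne f(y)$ whenever $x\in U\smallsetminus E$ and $y\in U$ are distinct CM points. In particular, $\Q(f(x))=\Q(x)$ for every CM point $x\in U\smallsetminus E$.
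\end{theorem}

The set~$E$ cannot be omitted, since~$f$ may be constant on a special subvariety of positive dimension. For $g=2$ it could therefore contain infinitely many simple CM points. We show that this does not happen for the classical invariants. Let $I_2,I_4,I_6,I_{10}$ be the Igusa--Clebsch invariants of a curve of genus two, normalized as in~\cite{St14}.

\begin{theorem}
\label{thigusa}
Let $n\ge1$, let~$\Pi$ be a polynomial over~$\Q$, homogeneous of degree $10n$ for the weights $2,4,6,10$, and assume that $\Pi(8,4,8,0)\ne0$. Put
$$
f=\Pi(I_2,I_4,I_6,I_{10})/I_{10}^n .
$$
Then, for all but finitely many curves~$C$ of genus two with simple CM Jacobian, $f(C')\ne f(C)$ for every curve $C'\not\cong C$ with CM Jacobian. In particular, $\Q(f(C))$ is the field of moduli of~$C$.
\end{theorem}

Put $I_6'=(I_2I_4-3I_6)/2$. The hypothesis holds for every monomial in $I_2,I_4,I_6,I_6'$. So the theorem applies to the traditional invariants $I_2^5/I_{10}$, $I_2^3I_4/I_{10}$, $I_2^2I_6/I_{10}$, and to Streng's $I_4I_6'/I_{10}$, $I_2I_4^2/I_{10}$, $I_4^5/I_{10}^2$. Abelian surfaces with CM by a primitive quartic field are simple, so we obtain the following.

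\begin{corollary}
\label{csimple}
Let~$f$ be as in Theorem~\ref{thigusa}. For all but finitely many primitive quartic CM fields~$K$, the class polynomial $\prod_C(X-f(C))$, where~$C$ runs over the curves with CM by~$\OO_K$, has only simple roots.
\end{corollary}

We do not determine the finitely many excluded integers in Theorem~\ref{thone} or the excluded curves in Theorem~\ref{thigusa}. Nor do we decide whether the particular invariants of~\cite{KRSY} are generators.

Section~\ref{sprel} recalls what we need on Shimura varieties, and Section~\ref{svalues} proves a finiteness result for rational values at special points. The three theorems are then proved in Sections~\ref{sone}, \ref{sany} and~\ref{sigusa}.

\section{Preliminaries}
\label{sprel}

We use the language of connected mixed Shimura varieties \cite{Pi90,Pi05}. All data $(P,\XX)$ below are of \textsl{Kuga type}. This means that
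$$
P=V\rtimes G,\qquad \XX=V(\R)\times D,
$$
where $(G,D)$ is a connected pure Shimura datum and~$V$ is a rational representation of~$G$, possibly zero, of Hodge type $\{(-1,0),(0,-1)\}$. The action is $(v,\gamma)(w,x)=(v+\gamma w,\gamma x)$. A point $(w,x)$ is special exactly when $w\in V(\Q)$ and~$x$ is special. We call the datum \textsl{generic} if~$P$ is the Mumford--Tate group of a very general point of~$\XX$.

The following facts are standard.

\begin{itemize}
\item
A special subvariety~$T$ is the image of a finite Shimura morphism $\Gamma\backslash\XX\to T$, where $(P,\XX)$ is a generic subdatum. A point of $\Gamma\backslash\XX$ is special if and only if its image is. Images of special subvarieties under Shimura morphisms are special, and so are the components of their preimages.

\item
A connected normal $\Q$-subgroup $N\subset P$ defines a quotient datum with group $P/N$ and domain $N(\R)^+\backslash\XX$, and an algebraic morphism from $\Gamma\backslash\XX$ onto an arithmetic quotient of this domain.

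\item
For a morphism of data $(Q,\YY)\to(P,\XX)$ with $Q\to P$ surjective, the fibres of $\YY\to\XX$ have the same dimension as the orbits of the real points of the kernel. Indeed, the tangent space of~$\YY$ is $\operatorname{Lie}Q_\C/F^0$, and morphisms of mixed Hodge structures are strict.
\end{itemize}

Let~$\mathfrak A_g$ be the universal abelian variety over a component of the moduli space with full level~$3$ structure. We call~$X$ \textsl{admissible} if it is a finite product of varieties~$\mathfrak A_g$ and of connected Shimura varieties of abelian type with neat level. Such an~$X$ has a model over a number field for which the set~$\Sigma$ of special points is contained in $X(\Qb)$ and is Galois stable. We use two deep results. The first is the Andr\'e--Oort conjecture in this setting, due to Tsimerman~\cite{Ts18} in the pure case and to Gao \cite{Ga16,Ga17} in the mixed case.

\begin{theorem}
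\label{thao}
Let~$X$ be admissible, or a power of~$\Ag$. Every irreducible component of the Zariski closure of a set of special points of~$X$ is a special subvariety.
\end{theorem}

\begin{theorem}
\label{thfin}
An admissible variety has only finitely many special points of bounded degree.
\end{theorem}

For Shimura varieties of abelian type, Theorem~\ref{thfin} is due to Orr and Skorobogatov \cite[Proposition~3.1]{OS18}, building on~\cite{Ts18}. It follows for~$\mathfrak A_g$, because an abelian variety over a number field has finitely many torsion points of bounded degree.

\section{Rational values at special points}
\label{svalues}

The results of this section belong to the uniform Andr\'e--Oort theory of Scanlon~\cite{Sc04} and Pila~\cite{Pi11}; for rational lines in~$\C^2$ an explicit version is in~\cite{ABP15}. We need a form which covers mixed Shimura varieties and functions with indeterminacies, so we give a direct proof. Throughout, $X$ is admissible and~$\Sigma$ is its set of special points.

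\begin{lemma}
\label{lslice}
Let $T\subset X$ be a special subvariety, $U\subset T$ a dense open subset and~$\psi$ a regular function on~$U$. Let $Z\subset T\times T$ be a special subvariety of $X\times X$ which dominates both factors and satisfies $\dim Z>\dim T$. Assume that $\psi(a)=\psi(b)$ for $(a,b)\in Z\cap(U\times U)$. Then there are a proper closed subset $T'\subset T$ and a dense open subset $U'\subset U$ such that
$$
\psi(U'\cap\Sigma)\subset\psi(T'\cap U\cap\Sigma).
$$
\end{lemma}

\begin{proof}
We may replace~$T$ by its finite cover $\Gamma\backslash\XX$, with $(P,\XX)$ generic, and~$Z$ by a component of its preimage that maps onto~$Z$. Then~$Z$ comes from a subdatum $(Q,\YY)$ of $(P\times P,\XX\times\XX)$. Both projections of~$\YY$ have non-empty interior in~$\XX$, so they contain points with Mumford--Tate group~$P$. Hence both projections $Q\to P$ are surjective.

Let~$N$ be the identity component of $\{\nu\in P:(1,\nu)\in Q\}$. It is normal in~$P$, and $N(\R)^+$ acts non-trivially on~$\XX$ because $\dim\YY>\dim\XX$. View~$\psi$ as a meromorphic function on~$\XX$. If $(a,b)\in\YY$ and $\nu\in N(\R)^+$, then $(a,\nu b)\in\YY$. Thus $\psi(\nu b)=\psi(a)=\psi(b)$ on a dense open subset of~$\YY$, and~$\psi$ is invariant under $N(\R)^+$.

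We claim that, after shrinking~$N$ if necessary, there is a decomposition $\XX=\XX_1\times\XX_2$ with $\dim\XX_1>0$ and the following properties:
\begin{enumerate}
\item the orbits of $N(\R)^+$ are the sets $\XX_1\times\{u\}$;
\item the set of special points of~$\XX$ is a product $\Sigma_1\times\Sigma_2$;
\item for $s\in\Sigma_1$, the image of $\{s\}\times\XX_2$ is a special subvariety $T_s\subset T$.
\end{enumerate}
Write $P=V\rtimes G$ and $\XX=V(\R)\times D$.

Suppose first that $W=N\cap V$ is non-zero. Replace~$N$ by~$W$, and choose a $G$-stable complement~$W'$ of~$W$ in~$V$. Take $\XX_1=W(\R)$, $\Sigma_1=W(\Q)$ and $\XX_2=W'(\R)\times D$. The set $\{s\}\times\XX_2$ is the domain of a subdatum with group $s(W'\rtimes G)s^{-1}$.

Suppose next that $N\cap V=0$. Then~$N$ commutes with~$V$ and is isomorphic to a normal subgroup of $P/V$, so it is reductive. It therefore lies in a conjugate of~$G$, and, being normal, in~$G$ itself. Let~$G_1$ be its image in~$G^{\ad}$, and write $G^{\ad}=G_1\times G_2$ and $D=D_1\times D_2$. Take $\XX_1=D_1$, let~$\Sigma_1$ be the set of its special points, and put $\XX_2=V(\R)\times D_2$. Here~$T_s$ is the part of~$T$ lying over the special subvariety defined by $\{s\}\times D_2$. The claim is proved.

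Let $\pi\colon T\to T_2$ be the quotient morphism defined by~$N$. The variety~$T_2$ is uniformized by~$\XX_2$, so $\dim T_s=\dim T_2<\dim T$. We may assume that~$U$ contains a special point, and we choose $s\in\Sigma_1$ such that~$T_s$ meets~$U$. Then $\pi(T_s\smallsetminus U)$ is not dense in~$T_2$. Let~$U'$ be the set of points of~$U$ whose image is outside its closure, and put $T'=T_s$.

A special point $y\in U'$ is the image of some $(s',u)\in\Sigma_1\times\Sigma_2$. The image~$y'$ of $(s,u)$ is a special point of~$T_s$ with $\pi(y')=\pi(y)$, so $y'\in U$. Finally $\psi(y')=\psi(y)$, because $(s,u)$ and $(s',u)$ lie in one orbit of $N(\R)^+$.
\end{proof}

\begin{proposition}
\label{pvalues}
Let $U\subset X$ be a locally closed subvariety and~$\psi$ a regular function on~$U$, both defined over~$\Qb$. For every number field~$k$ the set $\psi(U\cap\Sigma)\cap k$ is finite.
\end{proposition}

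\begin{proof}
Take a counterexample with~$U$ irreducible of least possible dimension. Enlarging~$k$, we may assume that~$X$, $U$ and~$\psi$ are defined over~$k$ and that~$\Sigma$ is stable under $\Gal(\Qb/k)$. Choose special points $y_1,y_2,\ldots\in U$ at which~$\psi$ takes distinct values in~$k$. By minimality, a proper closed subset of~$U$ contains only finitely many~$y_i$. By Theorem~\ref{thao}, the closure~$T$ of~$U$ is special.

Let~$O_i$ be the orbit of~$y_i$ under $\Gal(\Qb/k)$. The function~$\psi$ is constant on~$O_i$, and $\#O_i\to\infty$ by Theorem~\ref{thfin}. A proper closed subset of~$T$ defined over~$\Qb$ meets only finitely many~$O_i$, since the union of its conjugates is again proper and closed.

Consider the Zariski closure of $\bigcup_i\{y_i\}\times O_i$ in $T\times T$. Its components are special, and $\psi(a)=\psi(b)$ on their intersections with $U\times U$. A component which fails to dominate one of the factors meets $\{y_i\}\times O_i$ for only finitely many~$i$. A component of dimension $\dim T$ which dominates the first factor has a bounded number of points above~$y_i$ for large~$i$. Since $\#O_i\to\infty$, some component~$Z$ dominates both factors and has $\dim Z>\dim T$.

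Apply Lemma~\ref{lslice} to~$Z$. All but finitely many~$y_i$ lie in~$U'$, so~$\psi$ takes infinitely many values in~$k$ at special points of $T'\cap U$. The closure of these points in~$U$ is defined over~$\Qb$ and has smaller dimension than~$U$. This contradicts minimality.
\end{proof}

Now let~$Y$ and~$k$ be as in Theorem~\ref{thone}. The set of special points of~$Y^r$ is stable under $\Gal(\Qb/k)$. Moreover, over~$\Qb$ the variety~$Y^r$ is covered by the images of finitely many admissible varieties, and each of its special points is the image of a special point. Hence Proposition~\ref{pvalues} holds with~$Y^r$ in place of~$X$.

\begin{corollary}
\label{cspans}
Let $U\subset Y^r$ be open and let $\phi\colon U\to\PP^M$ be a morphism, both defined over~$k$. For a special point $y\in U$, let $L(y)\subset k^{M+1}$ be the smallest subspace such that $\phi(y)$ lies in the projectivization of $L(y)\otimes\Qb$. Then only finitely many subspaces $L(y)$ occur.
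\end{corollary}

\begin{proof}
It suffices to consider the points~$y$ for which $L(y)$ has a given dimension~$d$. The space $L(y)\otimes\Qb$ is spanned by the conjugates of $\phi(y)$ over~$k$. So there are conjugates $y_1,\dots,y_d$ of~$y$ whose images are independent and span it.

Let $U_d\subset U^d$ be the open set of tuples with independent images. Taking the span is a morphism from~$U_d$ to a Grassmannian, and it sends the special point $(y_1,\dots,y_d)$ to the $k$-rational point $L(y)$. Cover the Grassmannian by its standard affine charts and apply Proposition~\ref{pvalues} to the coordinate functions.
\end{proof}

\section{Proof of Theorem~\ref{thone}}
\label{sone}

Write $\varphi=(\varphi_0:\dots:\varphi_m)$. We apply Corollary~\ref{cspans} twice. Applied to~$\varphi$, it gives a finite set~$\mathcal M$ of non-zero subspaces of~$k^{m+1}$. Since~$\varphi$ is injective, $(y,y')\mapsto\varphi(y)\wedge\varphi(y')$ is a morphism from the complement of the diagonal in~$Y^2$ to a projective space. Applied to this morphism, the corollary gives a finite set~$\mathcal L$ of non-zero subspaces of $\bigwedge^2k^{m+1}$.

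Let~$\alpha$ and~$\beta$ be linear forms on~$k^{m+1}$. If~$\beta$ vanishes at $\varphi(y)$ for a special point~$y$, then it vanishes identically on a member of~$\mathcal M$. If $(\alpha/\beta)\circ\varphi$ takes the same value at two distinct special points $y,y'$, then $\alpha\wedge\beta$ vanishes at $\varphi(y)\wedge\varphi(y')$, hence identically on a member of~$\mathcal L$.

Choose a non-zero vector $v=(v_i)$ in each member of~$\mathcal M$, and a non-zero vector $\omega=(\omega_{ij})_{i<j}$ in each member of~$\mathcal L$. We have shown that $(\alpha/\beta)\circ\varphi$ is defined and injective on the special points, provided that the finitely many numbers $\beta(v)$ and $(\alpha\wedge\beta)(\omega)$ are non-zero. For the numerator and denominator of~$f_t$ these numbers are
$$
\sum_i v_it^{(m+1)i}\qquad\text{and}\qquad
\sum_{i<j}\omega_{ij}\bigl(t^{i+(m+1)j}-t^{j+(m+1)i}\bigr).
$$
The integers $i+(m+1)j$ with $0\le i,j\le m$ are distinct, so these are non-zero polynomials in~$t$. It remains to exclude their roots.

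For such~$t$, let~$y$ be special and let $\sigma\in\Gal(\Qb/k)$ fix $f_t(y)$. Then $y^\sigma$ is special and $f_t(y^\sigma)=f_t(y)$, so $y^\sigma=y$. Thus $k(f_t(y))=k(y)$. \qed

\section{Proof of Theorem~\ref{thany}}
\label{sany}

We view~$f$ as a meromorphic function on the Siegel half-space~$\HH_g$.

\begin{lemma}
\label{ldiag}
Let $Z\subset\Ag\times\Ag$ be a special subvariety which dominates the first factor and meets $U\times U$. If $f(x)=f(y)$ on $Z\cap(U\times U)$, then~$Z$ is the diagonal.
\end{lemma}

\begin{proof}
Let $(Q,\YY)$ be a generic datum for~$Z$, with projections $p_1,p_2\colon Q\to\GSp_{2g}$. The first is surjective. The image of $\ker p_2$ in $\PGSp_{2g}$ under~$p_1$ is a normal subgroup, so it is trivial or everything. In the second case~$Q$ contains $\Sp_{2g}\times1$, and~$f$ is constant, which is excluded.

Hence $\PGSp_{2g}$ is a quotient of $p_2(Q)$. Comparing dimensions, we find that $p_2(Q)\supset\Sp_{2g}$, and the image of~$Q$ in $\PGSp_{2g}\times\PGSp_{2g}$ is the graph of an automorphism. Every automorphism of $\PGSp_{2g}$ is inner. So $\YY=\{(\tau,\gamma\tau):\tau\in\HH_g\}$ for some $\gamma\in\GSp_{2g}(\Q)$ with positive multiplier~$c$, and $f(\gamma\tau)=f(\tau)$.

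By the symplectic elementary divisor theorem, the double coset of~$\gamma$ under $\Sp_{2g}(\Z)$ contains a matrix
$$
\delta=\operatorname{diag}(a_1,\dots,a_g,c/a_1,\dots,c/a_g),\qquad a_i>0,
$$
and~$f$ is invariant under~$\delta$. Suppose that $\rho=a_i^2/c\ne1$ for some~$i$. Conjugating the translation $\tau_{ii}\mapsto\tau_{ii}+1$ by the powers of~$\delta$, we see that~$f$ is invariant under $\tau_{ii}\mapsto\tau_{ii}+\rho^j$ for all $j\in\Z$. Hence $\partial f/\partial\tau_{ii}=0$. By invariance under $\GL_g(\Z)$, the derivative of~$f$ in the direction $vv\tp$ vanishes for every primitive $v\in\Z^g$. These directions span the symmetric matrices, so~$f$ is constant, a contradiction. Therefore~$\delta$ is a scalar matrix and~$Z$ is the diagonal.
\end{proof}

Consider the set of pairs $(x,y)$ of distinct CM points of~$U$ with $f(x)=f(y)$. By Theorem~\ref{thao} its closure is a finite union of special subvarieties. Each of them contains a dense set of such pairs, so none is the diagonal. By Lemma~\ref{ldiag} none dominates the first factor, and we take for~$E$ the union of their first projections. The statement on fields follows as in Section~\ref{sone}. \qed

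\section{Proof of Theorem~\ref{thigusa}}
\label{sigusa}

In view of Lemma~\ref{ldiag}, the difficulty is on the Hilbert modular surfaces. We will show that the dominant terms of~$f$ at a cusp of such a surface determine its map to~$\mathcal A_2$. We write $e(z)=e^{2\pi iz}$ and $\HH=\HH_1$.

\subsection{The expansion at the cusp}

Let $\psi_4,\psi_6$ be the Siegel Eisenstein series of degree two with constant term~$1$. Let $\chi_{10},\chi_{12}$ be the cusp forms of weights $10$ and~$12$, normalized so that their coefficients of $e(\tau_{11}+\tau_{22})$ are
$$
r-2+r^{-1}\qquad\text{and}\qquad r+10+r^{-1},\qquad r=e(\tau_{12}).
$$
By Igusa \cite{Ig62,Ig67}, one obtains~$f$ as a function on~$\HH_2$ by substituting
\begin{equation}
\label{eigusa}
I_2=8\chi_{12}/\chi_{10},\qquad I_4=4\psi_4,\qquad I_6'=4\psi_6,\qquad I_{10}=2^{12}\chi_{10}.
\end{equation}
It is invariant under integral translations and under $\tau\mapsto M\tau M\tp$ for $M\in\GL_2(\Z)$.

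We use Selling's coordinates; see~\cite{Co97}. A \textsl{superbase} is a triple $(v_1,v_2,v_3)$ in~$\Z^2$ such that $v_1,v_2$ is a basis and $v_1+v_2+v_3=0$. Any reordering of a superbase is a superbase. Given one, write
$$
\tau=p_1v_1v_1\tp+p_2v_2v_2\tp+p_3v_3v_3\tp,\qquad q_j=e(p_j).
$$

\begin{lemma}
\label{lcusp}
The function $(q_1q_2q_3)^nf$ is a function of $q_1,q_2,q_3$ which does not depend on the superbase. It extends holomorphically to a neighbourhood of every point $(0,0,q)$ with $q\in\C\smallsetminus\{1\}$. Its value there is a rational function $R(q)$ such that $R(0)\ne0$ and the only pole of~$R$ in~$\C$ is $q=1$.
\end{lemma}

\begin{proof}
By $\GL_2(\Z)$-invariance we may take for $v_1,v_2$ the standard basis. Then
$$
e(a\tau_{11}+b\tau_{12}+c\tau_{22})=q_1^aq_2^cq_3^{a+b+c}.
$$
The three exponents are values of the form $ax^2+bxy+cy^2$ at non-zero vectors. So they are non-negative if the form is positive semi-definite, and positive if it is positive definite. Hence
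$$
\psi_4,\qquad \psi_6,\qquad \chi_{10}/(q_1q_2q_3),\qquad \chi_{12}/(q_1q_2q_3)
$$
are power series in $q_1,q_2,q_3$. They converge for~$q_3$ in any given disc once $q_1,q_2$ are small enough. At $(0,0,q)$ their values are $1$, $1$, $(1-q)^2$ and $1+10q+q^2$. Now~\eqref{eigusa} gives
$$
R(q)=\frac{\Pi\bigl(u,\,4,\,(4u-8)/3,\,0\bigr)}{2^{12n}(1-q)^{2n}},\qquad u=\frac{8(1+10q+q^2)}{(1-q)^2}.
$$
At $q=0$ the numerator is $\Pi(8,4,8,0)\ne0$. So the numerator is a non-zero polynomial in~$u$. Since~$u$ has a pole at $q=1$ and no other pole in~$\C$, the same is true of~$R$.
\end{proof}

\subsection{Recovering an embedding from its dominant terms}

Call a map $\iota\colon\HH^2\to\HH_2$ \textsl{standard} if
$$
\iota(z)=z_1w_1w_1\tp+z_2w_2w_2\tp+B,
$$
where~$B$ is a real symmetric matrix and $w_1,w_2\in\R^2$ are independent vectors of irrational slope.

\begin{proposition}
\label{precover}
If~$\iota$ is standard, then $f\circ\iota$ is a non-constant meromorphic function. If~$\iota$ and~$\iota^*$ are standard and $f\circ\iota=f\circ\iota^*$, then they define the same map $\HH^2\to\mathcal A_2$.
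\end{proposition}

\begin{proof}
The positive definite real matrices, taken up to scalars, form a hyperbolic plane. The cones spanned by the matrices $v_jv_j\tp$ of the superbases are the triangles of the Farey tessellation of this plane \cite{Co97,Se85}. As $y=\operatorname{Im}z$ runs over the positive quadrant, $\operatorname{Im}\iota(z)$ describes a geodesic with irrational endpoints. It crosses a doubly infinite sequence of triangles, and only finitely many edges through any given vertex. Accordingly the quadrant is divided into \textsl{sectors}, separated by rays which we call \textsl{walls}.

Fix a sector and a superbase for its triangle. Then $\ell_j(z)=p_j(\iota(z))$ is an affine function with real coefficients; let~$\ell_j^0$ be its linear part. The three forms~$\ell_j^0$ are positive on the open sector. On each of its two walls exactly one of them vanishes, and we call its index the \textsl{label} of the wall. The two labels are different.

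Crossing a wall with label~$3$ replaces the superbase by $(v_1,-v_2,v_2-v_1)$. Since $v_3v_3\tp+(v_2-v_1)(v_2-v_1)\tp=2v_1v_1\tp+2v_2v_2\tp$, the effect on the coordinates is
\begin{equation}
\label{ecross}
(\ell_1,\ell_2,\ell_3)\longmapsto(\ell_1+2\ell_3,\ \ell_2+2\ell_3,\ -\ell_3).
\end{equation}
The other labels behave in the same way. We use this rule to carry the numbering from the fixed sector to all the others. Crossing a wall with label~$j$ changes only the $j$-th vertex of the triangle. No vertex is kept forever, so each of the labels $1,2,3$ occurs.

\smallskip
\textsl{Step 1: the linear parts.} Put $\Lambda=\ell_1+\ell_2+\ell_3$, with linear part~$\Lambda^0$. If~$y$ is in an open sector and $t\to+\infty$, all three~$q_j$ tend to~$0$ at the point $\iota(ity)$. By Lemma~\ref{lcusp},
$$
e\bigl(n\Lambda(ity)\bigr)f\bigl(\iota(ity)\bigr)\to R(0)\ne0,
\qquad\text{so}\qquad
\frac{\log|f(\iota(ity))|}{2\pi nt}\to\Lambda^0(y)>0 .
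$$
This proves the first assertion.

The forms~$\Lambda^0$ of the various sectors make up a continuous piecewise linear function on the quadrant, and this function is determined by $f\circ\iota$. By~\eqref{ecross}, it changes by $2\ell_j^0\ne0$ across a wall with label~$j$. So it determines the walls, and in each sector it determines the two forms~$\ell_j^0$ that vanish on the walls. It determines the third form too, since the sum is~$\Lambda^0$.

Now let $f\circ\iota=f\circ\iota^*$. The two maps have the same sectors. After reordering the superbase $(v_j^*)$ attached to~$\iota^*$ in the fixed sector, we have
$$
\ell_j^*=\ell_j+b_j,\qquad b_j\in\R\qquad(j=1,2,3).
$$
By~\eqref{ecross} the same holds in every sector, with constants that transform by the same rule, and the walls have the same labels for~$\iota$ and~$\iota^*$.

\smallskip
\textsl{Step 2: the constants.} Take any sector and a point~$y$ on one of its walls, say with label~$3$. For $z\in\C^2$ the point $z+ity$ lies in~$\HH^2$ when~$t$ is large. Along this ray $q_1$ and~$q_2$ tend to~$0$, while~$q_3$ keeps the value $q=e(\ell_3(z))$, which can be any non-zero complex number. If $q\ne1$ and $e(b_3)q\ne1$, Lemma~\ref{lcusp} gives
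$$
e(n\Lambda)\,f\circ\iota\to R(q),\qquad e(n\Lambda^*)\,f\circ\iota^*\to R\bigl(e(b_3)q\bigr)
$$
as $t\to+\infty$. Therefore
$$
R\bigl(e(b_3)q\bigr)=e\bigl(n(b_1+b_2+b_3)\bigr)R(q)
$$
as rational functions of~$q$. Comparing poles, we obtain $b_3\in\Z$.

Thus $b_j\in\Z$ in any sector that has a wall with label~$j$. By~\eqref{ecross}, the triple $(b_1,b_2,b_3)$ modulo~$\Z$ is then unchanged when a wall is crossed. As every label occurs, all three~$b_j$ are integers in every sector. In the fixed sector, let $M\in\GL_2(\Z)$ be the matrix with $Mv_j=v_j^*$. Then
$$
\iota^*(z)=M\iota(z)M\tp+\sum_jb_jv_j^*(v_j^*)\tp
$$
for all~$z$, and the last term is an integral matrix. So $\iota^*(z)$ and $\iota(z)$ are equivalent under $\Sp_4(\Z)$.
\end{proof}

\subsection{Hilbert modular surfaces}

Let~$F$ be a real quadratic field and $\mathbf H=\Res_{F/\Q}\SL_2$. By a \textsl{Hilbert embedding} we mean a homomorphism $\rho\colon\mathbf H\to\Sp_4$ over~$\Q$ whose underlying representation is~$F^2$, together with a holomorphic $\rho$-equivariant map $\iota\colon\HH^2\to\HH_2$.

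\begin{lemma}
\label{lstandard}
The map~$\iota$ of a Hilbert embedding becomes standard after composition with an element of $\Sp_4(\Z)$.
\end{lemma}

\begin{proof}
The invariant symplectic forms on~$F^2$ are the forms $\operatorname{Tr}_{F/\Q}(c\det)$ with $c\in F^\times$. So the $F$-line fixed by the upper unipotent subgroup is a rational Lagrangian subspace. The group $\Sp_4(\Z)$ permutes such subspaces transitively, and we may assume that this one is the standard one.

The unipotent element with entry $b\in F$ then acts on~$\HH_2$ as translation by a rational symmetric matrix. Up to a sign independent of~$b$, it is the Gram matrix of $\operatorname{Tr}_{F/\Q}(cbxy)$ in a fixed $\Q$-basis of~$F$. This matrix has the form $bS+b'S'$, where~$S$ is a symmetric matrix of rank one over~$F$ and the prime denotes conjugation. The image of~$S$ has irrational slope, since it is spanned by the vector of the basis elements. Equivariance under $\mathbf H(\R)$ and holomorphy give
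$$
\iota(z)=z_1S+z_2S'+B
$$
with a constant complex matrix~$B$.

The element $\operatorname{diag}(2,1/2)$ acts on~$\HH^2$ by $z\mapsto4z$, and on~$\HH_2$ by $\tau\mapsto4\tau+B_0$ with~$B_0$ real. Hence $-3B=B_0$, and~$B$ is real. Finally $y_1S+y_2S'$ is positive definite for all $y_1,y_2>0$. So $S=w_1w_1\tp$ and $S'=w_2w_2\tp$ with independent real vectors $w_1,w_2$ of irrational slope.
\end{proof}

\subsection{End of the proof}

Consider the pairs $(x,y)$ of distinct CM Jacobians in~$\mathcal A_2$ such that~$x$ is simple and $f(x)=f(y)$. Let~$Z$ be a component of the Zariski closure of this set. It is special by Theorem~\ref{thao}. It contains a dense set of such pairs, so it does not lie in the diagonal. It suffices to show that the first projection of~$Z$ is a point, because then only finitely many~$x$ occur.

Suppose that it is not a point. By Lemma~\ref{ldiag} it is not dense in~$\mathcal A_2$ either. Let $(Q,\YY)$ be a generic datum for~$Z$, and let $G_1,G_2\subset\GSp_4$ be the two projections of~$Q$. These are the Mumford--Tate groups of the very general abelian surfaces in the two projections of~$Z$.

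We use the classification of Mumford--Tate groups of abelian surfaces~\cite{MZ99}. The derived group is trivial, a form of~$\SL_2$, the group $\SL_2\times\SL_2$, the group $\Res_{F/\Q}\SL_2$ acting on~$F^2$ for a real quadratic field~$F$, or~$\Sp_4$. The last two cases occur exactly when the endomorphism algebra is~$F$ and~$\Q$, respectively.

The generic endomorphism algebra of the first projection embeds in that of a simple CM surface, which is a quartic CM field without an imaginary quadratic subfield. It is not this quartic field, as the projection is not a point. It is not~$\Q$, as the projection is not dense. So it is a real quadratic field~$F$, and $G_1^{\der}=\mathbf H$.

The group~$G_1^{\ad}$ is $\Q$-simple. So the kernel of $Q\to G_2$ maps either onto~$G_1^{\ad}$ or trivially to it. In the first case~$Q$ contains $\mathbf H\times1$, and~$f$ is constant on the image of a Hilbert embedding. This contradicts Lemma~\ref{lstandard} and Proposition~\ref{precover}.

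In the second case~$G_1^{\ad}$ is a quotient of~$G_2$. By the classification, $G_2^{\der}$ is also isomorphic to~$\mathbf H$, and both projections $Q^{\der}\to G_j^{\der}$ are isogenies, hence isomorphisms. Identify~$Q^{\der}$ with~$\mathbf H$. After conjugating this identification by an element of $\GL_2(F)$ whose determinant has suitable signs, the domain~$\YY$ becomes~$\HH^2$ with its usual action and complex structure. Its two projections to~$\HH_2$ are then Hilbert embeddings $\iota,\iota^*$, and $f\circ\iota=f\circ\iota^*$. By Lemma~\ref{lstandard} and Proposition~\ref{precover} they define the same map to~$\mathcal A_2$. So~$Z$ lies in the diagonal, a contradiction.

This proves the first assertion of Theorem~\ref{thigusa}. The assertion on the field of moduli follows as in Section~\ref{sone}. \qed

\end{document}
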